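\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Gaussian growth of confluent conformal blocks of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenells and Roussillon constructed the confluent Virasoro blocks of the second kind and conjectured that each is asymptotic to the formal irregular block throughout a Stokes sector of opening $2\pi$. We show that this is false for every central charge $c>25$ and almost all real momenta. On the boundary rays of the sector the blocks have order two and type exactly $1/(32b^2)$, and Gaussian growth persists on every ray at an angle less than $\pi/4$ from the boundary. We also justify the confluent limit and reduce the Stokes transformation to a convolution with one double sine function. The growth estimates come from a quantum energy inequality.
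\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
When two punctures of a four-point Virasoro conformal block collide, they can form an irregular singularity of rank one. With the singularity at $t=\infty$ and $c=1+6(b+b^{-1})^2$, the associated formal series is
\begin{equation}\label{formal}
\cD_{\rm asymp}(t)=t^{\theta_*^2/2-2\nu^2}e^{(\theta_*/2+\nu)t/(ib)}\Big(1+\sum_{j\ge1}d_jt^{-j}\Big).
\end{equation}
It goes back to Gaiotto and Teschner \cite{GT}, and its algebraic theory is developed in \cite{Nagoya,LNR,NN}. Lenells and Roussillon \cite{LR} took confluent limits of crossing transformations to obtain actual functions $\cD_n(t)$, the \emph{confluent conformal blocks of the second kind}, and integral transformations relating $\cD_n$ to $\cD_{n+1}$. They conjectured \cite[Sections 1 and 5.5]{LR} that
\begin{equation}\label{conj}
\cD_n(t)\sim\cD_{\rm asymp}(t)\quad\text{as $t\to\infty$ in}\quad
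\Omega_n=\{|\arg t-\varphi_n|<\pi\},\qquad \varphi_n=(n-\tfrac32)\pi .
\end{equation}

The model for \eqref{conj} is the BPZ limit, where the blocks are Whittaker functions and \eqref{conj} is classical. Connection and Stokes problems for blocks obeying differential equations are studied further in \cite{BILT,GH,Adachi}. In that setting a Stokes transformation mixes finitely many exponentials. For a general block it integrates the exponentials in \eqref{formal} over an unbounded range of $\nu$, and values of $\nu$ comparable to $|t|$ can dominate.

We prove that they do. For $0<b<1$ and almost all real momenta, Theorem \ref{th2} gives
\begin{equation}\label{intro}
\limsup_{r\to\infty}\frac{\log|\cD_n(re^{i(\varphi_n+\varphi)})|}{r^2}\ \ge\ \frac{\cos2\varphi}{32b^2}>0,\qquad \frac{3\pi}4<|\varphi|\le\pi,
\end{equation}
with equality at $\varphi=\pm\pi$. Thus \eqref{conj} is false, and a subsector of $\Omega_n$ in which the expansion holds has opening at most $3\pi/2$. Explicit counterexamples are given by $\theta_0=\theta_t\in\R$, $\theta_*=0$ and any real $\nu$.

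The first step, Theorem \ref{th1}, sharpens the two theorems of \cite{LR}. It proves that the confluent limit exists, without the convergence assumption made there. It also gives a Stokes transformation with a product kernel, whereas the kernel in \cite{LR} is itself an integral. In the second step we regard a block as a scalar product in a unitary Verma module and apply the energy inequality of Flanagan, Fewster and Hollands \cite{Fl,FH}. This yields differential inequalities in $|t|$. Integrating outwards from a fixed point gives an upper bound, and integrating inwards from infinity gives a lower bound with the same constant.

Like \cite{LR}, we take the Ponsot--Teschner fusion formula \cite{PT1,PT2,T} as known. For recent probabilistic constructions of blocks and their crossing transformations at $c>25$, see \cite{GRW,BGKRX}.

\subsection{Organization of the paper}
Section \ref{s2} contains the facts about regular blocks that we need. The results are stated in Section \ref{s3} and proved in Section \ref{s4}. Section \ref{s5} compares them with the BPZ case, and Section \ref{s6} describes what remains open. Properties of the special functions $g_b$ and $s_b$ are listed in the appendix.

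\section{Four-point Virasoro conformal blocks}\label{s2}
Throughout, $0<b<1$, $Q=b+b^{-1}$, $c=1+6Q^2$, $\omega=iQ/2$ and $\Delta(x)=Q^2/4+x^2$. A sign $\pm$ in the argument of $g_b$ or $s_b$ indicates a product over both signs.

Let $\sigma\in\R$. The Verma module of weight $\Delta(\sigma)$ is irreducible and unitary. For complex $\theta,\theta'$, let $\xi_N(\theta,\theta')$ be its vector of level $N$ determined by
\begin{equation}\label{ward}
L_n\xi_N=\big(\Delta(\sigma)+N-n+n\Delta(\theta)-\Delta(\theta')\big)\xi_{N-n},\qquad n\ge1,
\end{equation}
where $\xi_0$ is the unit highest weight vector. The block with momenta $a_1,a_2,a_3,a_4$ at $0,z,1,\infty$ is
\begin{equation}\label{block}
\cF_\sigma(a_1,a_2,a_3,a_4;z)=z^{\Delta(\sigma)-\Delta(a_1)-\Delta(a_2)}\sum_{N\ge0}\big(\xi_N(a_3,a_4),\xi_N(a_2,a_1)\big)z^N .
\end{equation}
The pairing is the bilinear Shapovalov form, so $(\xi_N(\bar\theta,\bar\theta'),\xi_N(\theta,\theta'))=\|\xi_N(\theta,\theta')\|^2$. The next lemma is an instance of the familiar principle that a positive block is bounded by a correlator containing it.

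\begin{lemma}\label{free}
Put $a=(\Delta(\sigma)+\Delta(\theta)-\Delta(\theta'))/(2\sqrt{\Delta(\sigma)})$. For $0\le w<1$,
$$\sum_N\|\xi_N(\theta,\theta')\|^2w^N\le(1-w)^{-2|a|^2-2|\Delta(\theta)-a^2|}.$$
\end{lemma}
\begin{proof}
Take the Fock space of two bosons, $[J^i_m,J^j_n]=\frac m2\delta^{ij}\delta_{m,-n}$, with momentum $\mathbf P=(\sqrt{\Delta(\sigma)},0)$. Tensor it with the unitary vacuum module of central charge $c-2$. The charge $\boldsymbol\alpha=(a,\sqrt{\Delta(\theta)-a^2})$ satisfies $\boldsymbol\alpha^2=\Delta(\theta)$ and $(\mathbf P-\boldsymbol\alpha)^2=\Delta(\theta')$. Hence the components $\Psi_N$ of the vertex operator state $\exp(2\sum_{n\ge1}\boldsymbol\alpha\cdot J_{-n}/n)|\mathbf P\rangle\otimes|0\rangle$ obey \eqref{ward}. Orthogonal projection onto the Virasoro submodule generated by $\Psi_0$ commutes with all $L_n$, so it sends $\Psi_N$ to $\xi_N$. Finally, $\sum\|\Psi_N\|^2w^N=(1-w)^{-2|\boldsymbol\alpha|^2}$.
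\end{proof}

\subsection{Crossing transformations}
We use the normalizations of \cite[Section 3.1]{LR}. For $\pm\im z>0$, braiding reads
\begin{equation}\label{braid}
\cF_\sigma(a_1,a_2,a_3,a_4;z)=e^{\pm i\pi(\Delta(\sigma)-\Delta(a_1)-\Delta(a_2))}(1-z)^{-2\Delta(a_2)}\cF_\sigma\big(a_1,a_2,a_4,a_3;\tfrac z{z-1}\big).
\end{equation}
For real momenta and $0<z<1$, the fusion formula \cite{PT1,PT2,T} is
\begin{gather}\label{fusion}
\cF_P(a_1,a_2,a_3,a_4;z)=\int_0^\infty F(P,\sigma)\,\cF_\sigma(a_3,a_2,a_1,a_4;1-z)\,d\sigma,\\
F=\frac{g_b(a_2\pm a_3\pm\sigma)g_b(-a_4\pm a_1\pm\sigma)g_b(\omega\pm2P)}{g_b(a_2\pm a_1\pm P)g_b(-a_4\pm a_3\pm P)g_b(-\omega\pm2\sigma)}
\int\frac{s_b(x\pm a_3)s_b(x+a_2+a_4\pm a_1)\,dx}{s_b(x+\omega+a_4\pm P)s_b(x+\omega+a_2\pm\sigma)},\nonumber
\end{gather}
where $x$ runs over a horizontal line with $-Q/2<\im x<0$.

\subsection{The energy inequality}
Let $M\ge2$, $Y>0$ and $\theta,p\in\mathbb C$. In the module of weight $\Delta(M/2)$ put
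\begin{equation}\label{Z}
\xi=\sum_Nr^N\xi_N(\theta,\tfrac M2-p),\qquad Z(Y)=e^{-dY/M}\|\xi\|^2,\qquad E=-\partial_Y\log Z,
\end{equation}
where $r=e^{-Y/(2M)}$ and $d=\re(Mp-p^2)$. Set $h=\Delta(M/2)-c/24=M^2/4-1/24$. We write $[f]$ for the mean of a function on the circle and $\Pi(\vartheta)=\sum_{n\in\mathbb Z}r^{|n|}e^{in\vartheta}$ for the Poisson kernel.

\begin{lemma}\label{qei}
For every smooth, even, positive function $X$ on the circle,
\begin{equation}\label{QEI}
ME\,[X\Pi]\ \ge\ \frac h{[1/X]}-(h-d)[X]-\re\Delta(\theta)\,[X\,r\partial_r\Pi]-\frac c{24}[X'^2/X].
\end{equation}
\end{lemma}
\begin{proof}
Let $T(X)=\sum_nX_nL_n-\frac c{24}X_0$, where $X_n$ are the Fourier coefficients of $X$. The module integrates to a projective unitary representation of ${\rm Diff}_+(S^1)$, under which $T$ transforms with the Schwarzian derivative \cite{GW,FH}. Following \cite{FH}, we use the diffeomorphism whose derivative is proportional to $1/X$. It conjugates $T(X)$ to
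$$\frac{L_0-c/24}{[1/X]}-\frac c{24}[X'^2/X],$$
and $L_0-c/24\ge h$. By Lemma \ref{free}, $\xi$ is a smooth vector. Its normalized expectation values satisfy $\langle L_0\rangle-c/24=h-d+ME$. By \eqref{ward}, they also satisfy $\re\langle L_{\pm n}\rangle=r^n(ME+n\re\Delta(\theta))$ for $n\ge1$. Inserting these values in $\langle T(X)\rangle$ gives \eqref{QEI}.
\end{proof}

\section{Main results}\label{s3}

\subsection{Confluent conformal blocks of the second kind}
Let $\theta_0,\theta_t,\theta_*,\nu$ be real, and put
$$p=\nu+\tfrac{\theta_*}2,\qquad q=\nu-\tfrac{\theta_*}2,\qquad\kappa=\kappa(\nu)=\tfrac{\theta_*^2}2-2\nu^2=-2pq .$$
All the blocks $\cD_n$ can be expressed through one function,
\begin{equation}\label{G}
G(\nu,\theta_*;y)=\lim_{M\to+\infty}M^\kappa\,\cF_{M/2}\big(\tfrac M2-p,\theta_t,\theta_0,\tfrac M2-q;e^{-y/M}\big).
\end{equation}
Indeed, \cite[Definition 5.3]{LR} defines $\cD_n$ by the limits $\Lambda\to\pm\infty$ of two renormalized blocks $\tilde\cF^\infty$ and $\tilde\cF^1$, evaluated at $z=te^{-2\pi i(j-1)}/(ib\Lambda)$ and multiplied by $e^{2\pi i(j-1)\kappa}$. Here $\arg(ib\Lambda)=\pm\pi/2$ and $0<\arg z<\pi$. By \eqref{braid}, these two blocks are
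\begin{align*}
\tilde\cF^\infty&=(e^{i\pi}ib\Lambda)^\kappa(1-z)^{-2\Delta(\theta_t)}\cF_{\Lambda/2+\nu}\big(\tfrac{\Lambda-\theta_*}2,\theta_t,\theta_0,\tfrac{\Lambda+\theta_*}2;\tfrac1{1-z}\big),\\
\tilde\cF^1&=(ib\Lambda)^\kappa\cF_{\Lambda/2-\nu}\big(\tfrac{\Lambda+\theta_*}2,\theta_t,\theta_0,\tfrac{\Lambda-\theta_*}2;1-z\big).
\end{align*}
Blocks are even in each momentum. Once \eqref{G} is known to converge locally uniformly, every case of that definition therefore gives
\begin{equation}\label{DG}
\cD_n(t)=(be^{i\varphi_n})^\kappa\,G\big((-1)^{n+1}\nu,(-1)^{n+1}\theta_*;y\big),\qquad t=be^{i\varphi_n}y .
\end{equation}
The sector $\Omega_n$ becomes $|\arg y|<\pi$.

\subsection{First main result}
Define
\begin{equation}\label{Wk}
W(\nu)=g_b(p\pm\theta_t)\,g_b(q\pm\theta_0),\qquad k(\tau)=\frac{e^{i\pi\tau^2/2+\pi Q\tau/2}}{s_b(\tau+\omega)} .
\end{equation}
For real parameters, $W$ is finite and nonzero.

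\begin{theorem}[Existence and Stokes transformation]\label{th1}
The limit \eqref{G} exists locally uniformly for $|\arg y|<\pi$. It extends holomorphically to the Riemann surface of $\log y$ and to parameters with small imaginary parts. For $|\arg y|<\pi/2$ and $\re y\ge2$,
\begin{equation}\label{stokes}
e^{-i\pi\kappa(\nu)/2}W(\nu)\,G(-\nu,-\theta_*;e^{i\pi}y)=\int k(\mu-\nu)\,e^{i\pi\kappa(\mu)/2}W(\mu)\,G(\mu,\theta_*;y)\,d\mu .
\end{equation}
The contour is the real line, indented to pass below $\mu=\nu$, and the integral converges absolutely.
\end{theorem}

By \eqref{DG}, this expresses $\cD_n$ in terms of $\cD_{n+1}$. Since $G$ is real for $y>0$, complex conjugation gives the transformation in the other direction.

\subsection{Second main result}
The growth of order two of $\cD_n$ is measured by the indicator
$$h_n(\varphi)=\limsup_{r\to\infty}r^{-2}\log\big|\cD_n(re^{i(\varphi_n+\varphi)})\big| .$$

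\begin{theorem}[Gaussian growth]\label{th2}
Let $0<b<1$, $\nu\in\R$ and $n\ge1$.
\begin{enumerate}
\item[(a)] For all $(\theta_0,\theta_t,\theta_*)\in\R^3$,
$$h_n(\varphi)\le0\quad\text{for }|\varphi|<\tfrac\pi2,\qquad h_n(\varphi)\le\frac{\cos^2\varphi}{32b^2}\quad\text{for }\tfrac\pi2<|\varphi|<\tfrac{3\pi}2 .$$
\item[(b)] For Lebesgue almost every $(\theta_0,\theta_t,\theta_*)\in\R^3$, and for every real triple with $\theta_0=\theta_t$ and $\theta_*=0$,
$$h_n(\pm\pi)=\frac1{32b^2},\qquad h_n(\varphi)\ge\frac{\cos2\varphi}{32b^2}\quad\text{for }\tfrac\pi2<|\varphi|<\tfrac{3\pi}2 .$$
\end{enumerate}
\end{theorem}

A function asymptotic to \eqref{formal} along a ray is $O(e^{C|t|})$ there. This gives the following.

\begin{corollary}
For the parameters in Theorem \ref{th2}(b), the expansion \eqref{conj} fails on every ray with $3\pi/4<|\arg t-\varphi_n|<\pi$, whatever the coefficients $d_j$ are.
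\end{corollary}

\subsection{Remarks}
In the variable $y$, the lower bound in (b) is the growth of $e^{y^2/32}$. At $c=1$, this exponential occurs in the expansion of the Painlev\'e V tau function along the real axis, while the series \eqref{formal} occurs along the imaginary axis \cite{BLMST,LNR}. That fact suggested Theorem \ref{th2}. The theorem shows that for $c>25$ the same growth is present in a single block, inside its own Stokes sector.

\section{Proofs}\label{s4}
We allow $\theta_0,\theta_t,\theta_*,\nu$ to have imaginary parts of modulus at most $\ep$, and keep $\theta_0,\theta_t,\theta_*$ in a compact set. Constants $C$ may depend on $b$, $\ep$ and this set. The symbol $O(\ep)$ denotes a quantity bounded by an \emph{absolute} constant times $\ep$. We fix $\ep$ so small that all such quantities below are less than $1/4$.

\subsection{The confluent limit}
Put $\beta=\Delta(\sigma)-\Delta(\theta_0)-\Delta(\theta_t)$ and
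\begin{gather*}
N(\sigma)=\frac{g_b(\theta_t\pm\theta_0\pm\sigma)g_b(-\theta_*\pm\sigma)}{g_b(-\omega\pm2\sigma)},\qquad
f_\sigma(x)=\frac{s_b(x\pm\theta_0)s_b(x+\theta_t+\theta_*)}{s_b(x+\omega+\theta_t\pm\sigma)},\\
K_\pm(\alpha,\gamma)=s_b(\alpha)s_b(\gamma)\,e^{\mp i\pi(\alpha+\omega)(\gamma+\omega)} .
\end{gather*}
We shall study the functions
\begin{align}
\cG_M(\nu;y)&=W(\nu)(e^{i\pi/2}M)^\kappa\,\cF_{M/2}\big(\tfrac M2-p,\theta_t,\theta_0,\tfrac M2-q;e^{-y/M}\big),\nonumber\\
\cG_\pm(\nu;y)&=\int_0^\infty d\sigma\,N(\sigma)(e^{i\pi/2}y)^\beta B(\sigma;y)\int_{\R-2i\ep}dx\,K_\pm(p-\theta_t,q-x-\omega)f_\sigma(x).\label{Gpm}
\end{align}
Here $B$ is the power series part of the confluent block of the first kind, constructed in Step 1 below. The integrals \eqref{Gpm} are those of \cite[Theorem 1]{LR} in another normalization. We need to know how they are approached, to all orders in $1/M$.

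\begin{proposition}\label{limit}
Fix $y_0>0$, and let $|y|\ge y_0$ and $|\arg y|\le2\pi$. Put $\mathcal E=e^{C|y|^2+O(\ep)|\nu|}$. The functions $\cG_\pm$ are holomorphic in $y$ and in the parameters, and $\cG_\pm=O(\mathcal E)$. There are functions $c_j$ independent of $M$ such that, for each $K$ and uniformly for $|\nu|,|y|\le(\log M)^2$ as $M\to\infty$,
\begin{equation}\label{expansion}
\cG_M=O(\mathcal E),\qquad\cG_M=\cG_++\sum_{j=1}^Kc_j(\nu;y)M^{-j}+O_K(M^{-K}\mathcal E).
\end{equation}
Moreover,
\begin{equation}\label{ident}
\cG_+(\nu;y)=e^{i\pi\kappa/2}W(\nu)G(\nu,\theta_*;y),\qquad\cG_-(\nu;y)=e^{-i\pi\kappa/2}W(\nu)G(-\nu,-\theta_*;e^{i\pi}y).
\end{equation}
\end{proposition}

\begin{proof}
We apply \eqref{fusion} to the block in $\cG_M$. Let $\Lambda=M-2\nu$ and $z=1-e^{-y/M}$.

\emph{Step 1: the block in the integrand.} Consider
$$B_M=(M/y)^\beta\cF_\sigma\big(\theta_0,\theta_t,\tfrac{\Lambda-\theta_*}2,\tfrac{\Lambda+\theta_*}2;z\big)$$
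for complex $M$ with $|M|\ge4(1+|y|+|\nu|)$. Then $|z|\le2|y/M|\le1/2$. The exponent in Lemma \ref{free} is $O(1+\sigma^2)$ for the pair $(\theta_t,\theta_0)$ and $O(\sigma^2+|M|^2)$ for the other pair. Apply the Cauchy--Schwarz inequality to \eqref{block}, with $w=1/2$ for the first pair and $w=2|z|^2$ for the second. This gives
\begin{equation}\label{BM}
|B_M|\le e^{C(1+\sigma^2+|y|^2)}.
\end{equation}
Hence $B_M$ is holomorphic in $1/M$ at $1/M=0$, and Cauchy's estimates control its Taylor expansion there. The coefficient of $z^N$ in the series is a polynomial in $\Lambda$, of degree at most $N$ by the same bound. Let $B_N(\sigma)$ be its coefficient of $\Lambda^N$. Then $B_M$ tends to $B(\sigma;y)=\sum B_N(\sigma)y^N$, which is entire in $y$ and independent of $\nu$.

\emph{Step 2: the kernel.} We have
$$F=\frac{N(\sigma)}{W(\nu)}\int s_b(p-\theta_t)s_b(q-x-\omega)f_\sigma(x)R_M(\sigma)\rho_M(x)\,dx,$$
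where
$$R_M=\frac{g_b(-\Lambda\pm\sigma)g_b(\omega\pm M)}{g_b(\theta_t\pm(M-p))g_b(q-M\pm\theta_0)},\qquad\rho_M=\frac{s_b(x+\theta_t+\Lambda)}{s_b(x+\omega+M-q)} .$$
Each argument in $R_M$ has the form $\pm(M+a)$. The offsets $a$ have the same sum in the numerator and the denominator, and the sums of $a^2/2$ differ by $\beta-\kappa$. Applying \eqref{A3} and \eqref{A4} and adding the quadratic phases, we obtain
\begin{equation}\label{Rrho}
R_M(\sigma)\rho_M(x)=(e^{i\pi/2}M)^{\beta-\kappa}\,e^{i\pi(x-q)(p-\theta_t+\omega)}\,\hat R_M(\sigma)\hat\rho_M(x).
\end{equation}
Here $\hat R_M$ and $\hat\rho_M$ are the quotients of $R_M$ and $\rho_M$ by their leading asymptotic forms.

For $\sigma\le(\log M)^3$, formula \eqref{A3} expands $\hat R_M=1+\cdots$ in powers of $1/M$. The coefficients are polynomials in $\sigma$ and $\nu$, and the remainder after order $K$ is $O(M^{-K-1}(\log M)^{C_K})$. For $|x|\le M/2$, formula \eqref{A4} shows that $\hat\rho_M-1$ is exponentially small in $M$.

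\emph{Step 3: domination.} By \eqref{A3}, $\re(\log g_b)''(v)\le\log(2+|v|)+C$ near the real axis. Applied to the second difference $\log\big(g_b(-\Lambda\pm\sigma)/g_b(-\Lambda)^2\big)$, this gives the first of the bounds
$$|\hat R_M(\sigma)|\le e^{C(1+\sigma^2)}(1+\sigma/M)^{\sigma^2},\qquad|N(\sigma)|\le e^{C(1+\sigma^2)}(1+\sigma)^{-\sigma^2}\qquad(\sigma\ge0).$$
The second follows directly from \eqref{A3}. The line $\im x=-2\ep$ separates the two families of poles. On it, \eqref{A4} gives
\begin{equation}\label{xbounds}
|f_\sigma(x)|\le Ce^{-\pi Q|x|+O(\ep)(|x|+\sigma)},\qquad|K_\pm|\le Ce^{O(\ep)(|x|+|\nu|)},\qquad|\hat\rho_M|\le Ce^{O(\ep)|\nu|}.
\end{equation}
Together with \eqref{BM}, these estimates bound the integrand of the double integral for $\cG_M$ by
$$C\,\mathcal E\,e^{-|x|}\Big(\frac{C|y|}{\min(1+\sigma,M)}\Big)^{\sigma^2}.$$
The integrands of $\cG_\pm$ obey this bound with $M=\infty$. All the integrals are therefore holomorphic and $O(\mathcal E)$. The left-hand side of \eqref{fusion} is holomorphic by Lemma \ref{free}, so the identity theorem extends \eqref{fusion} to our complex parameters. Its right-hand side provides the continuation in $y$.

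The regions $\sigma>(\log M)^3$ and $|x|>M/2$ contribute $O(M^{-K}\mathcal E)$ for every $K$, also after polynomial factors are inserted. On the remaining region we substitute the expansions of Steps 1 and 2, and then extend the integral of each coefficient to the whole domain. This proves \eqref{expansion} and the first identity in \eqref{ident}.

\emph{Step 4: the other sign.} Repeat the argument with $M$ replaced by $-M$ in the momenta, keeping $z$. By evenness, the block on the left of \eqref{fusion} is now the one defining $G(-\nu,-\theta_*;y)$. On the right, $B(\sigma;y)$ becomes $B(\sigma;-y)$ and both phases in \eqref{Rrho} change sign. The bounds are unchanged. We obtain $e^{-i\pi\kappa/2}W(\nu)G(-\nu,-\theta_*;y)=\cG_-(\nu;e^{-i\pi}y)$.
\end{proof}

\subsection{An upper bound}
\begin{proposition}\label{upper}
Let $\theta_0,\theta_t,\theta_*,\mu$ have imaginary parts of modulus at most $\ep/3$. For every $\delta>0$, $|\arg y|<\pi/2$ and $Y=\re y\ge2$,
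\begin{equation}\label{U}
|\cG_+(\mu;y)|\le C_\delta\,e^{\delta|y|^2+|\mu|/2}\min\big\{e^{Y^2/32},\,e^{-(Y-1)\re\mu}\big\}+C_\delta\,e^{-|\mu|}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: norms.} In \eqref{Z}, let $\theta$ be bounded, $|p|\le(\log M)^2$, $1\le Y\le(\log M)^2$, and $M$ large. Clearly $E\ge d/M\ge\re p-1$.

For a second bound, fix a nonzero smooth even real function $f$ supported in $[-1,1]$. Use \eqref{QEI} with $X(\vartheta)=f(M\vartheta/\sqrt Y)^2+\eta$, drop the positive term $h/[1/X]$, and let $\eta\downarrow0$. The term $[X'^2/X]$ is at most $C(M^2/Y)[X]$. For $|\vartheta|\le\sqrt Y/M$ we have
$$\Pi\ge\frac{4M}{Y+C},\qquad|r\partial_r\Pi|\le\frac{CM^2}{Y^2}.$$
Since $h-d\le M^2/4+CM^2/Y$, we get $E\ge-Y/16-C$. Integrating the two bounds on $E$ gives
\begin{equation}\label{Zup}
Z(Y)\le Z(1)\,e^{CY}\min\big\{e^{Y^2/32},e^{-(Y-1)\re p}\big\}.
\end{equation}

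Now let $p,q=\mu\pm\theta_*/2$, and let $Z_t$ and $Z_0$ be the functions $Z$ for $(\theta_t,p)$ and $(\theta_0,q)$. Up to a factor tending to one, $Z_t(1)$ is the modulus of the block in $\cG_M$ at $y=1$, with $(\theta_0,q)$ replaced by $(\bar\theta_t,\bar p)$. These parameters are covered by Proposition \ref{limit}. Since $|g_b(v)/g_b(\bar v)|=|s_b(v)|$, it follows that
$$M^{-|p|^2}\,|g_b(p\pm\theta_t)|\,Z_t(1)^{1/2}\le Ce^{O(\ep)|\mu|},$$
and likewise for $Z_0$. By the Cauchy--Schwarz inequality, the block in $\cG_M(\mu;y)$ has modulus at most $e^{C|y|}(Z_t(Y)Z_0(Y))^{1/2}$. Combining these estimates with \eqref{Zup}, we find
\begin{equation}\label{finiteM}
|\cG_M(\mu;y)|\le M^{|p-\bar q|^2}e^{C|y|+O(\ep)|\mu|}\min\big\{e^{Y^2/32},e^{-(Y-1)\re\mu}\big\}.
\end{equation}

\emph{Step 2: extrapolation.} The exponent $|p-\bar q|^2=|\re\theta_*+2i\im\mu|^2$ is bounded, but it prevents us from letting $M\to\infty$ in \eqref{finiteM}. We use Richardson extrapolation instead. Choose $\lambda_1,\dots,\lambda_{K+1}$ with $\sum_l\lambda_ll^{-j}=\delta_{j0}$ for $0\le j\le K$. By \eqref{expansion},
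$$\cG_+=\sum_{l=1}^{K+1}\lambda_l\,\cG_{lM}+O_K\big(M^{-K}e^{C|y|^2+O(\ep)|\mu|}\big),$$
where $C$ does not depend on $K$. Take $\log M=\delta'(|y|^2+|\mu|)$ and $K\ge(C+2)/\delta'$. All the restrictions on $M$ hold once $|y|^2+|\mu|$ is large, and the error is $O(e^{-|\mu|})$. For $\delta'$ small enough, \eqref{finiteM} now gives \eqref{U}. For bounded $|y|^2+|\mu|$, the estimate follows from continuity.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
The first two assertions follow from Proposition \ref{limit}. For the third we need a degenerate case of the hyperbolic Saalsch\"utz integral \cite{FKV,V}. We include a proof to fix the constant and the contour.

\begin{lemma}\label{saal}
Let the contour separate the poles of $k$, lying above it, from those of $K_+$, lying below. Let it come horizontally from $-\infty$ and leave along a ray of small negative slope. Then
$$\int k(\tau)K_+(\alpha+\tau,\gamma+\tau)\,d\tau=K_-(\alpha,\gamma).$$
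\end{lemma}
\begin{proof}
Let $\Phi(\tau)$ be the integrand divided by $K_+(\alpha,\gamma)$, and let $H(\alpha)=\int\Phi$. By \eqref{A4}, $\Phi$ is $O(e^{2\pi Q\re\tau})$ on the left and $e^{-i\pi\tau^2+O(\tau)}$ on the right. Put $U=e^{2\pi b\tau}$, $v=e^{2\pi b(\alpha+\omega)}$, $v'=e^{2\pi b(\gamma+\omega)}$ and $\zeta=e^{2\pi ib^2}$. Then \eqref{A2} gives
$$(1-\zeta U)\Phi(\tau+ib)=\zeta(1-vU)(1-v'U)\Phi(\tau).$$
The integral of $\Phi(1-U)/U$ is unchanged when the contour is shifted by $ib$, because $1-U$ cancels the pole at $0$. It follows that $vv'\int U\Phi=(v+v'-1)H$. The shift $\alpha\to\alpha+ib$ multiplies $\Phi$ by $(1-vU)/(1-v)$, and hence $H(\alpha+ib)=H(\alpha)/v'$.

The same argument applies with $b^{-1}$ in place of $b$. Thus the meromorphic function $H(\alpha)e^{-2\pi i(\alpha+\omega)(\gamma+\omega)}$ has periods $ib$ and $i/b$. It is constant when $b^2$ is irrational. To find the constant, move the contour across $\tau=0$ and let $\alpha\to-\omega$. The residue contributes $2\pi i\operatorname{Res}_0k=1$, and the remaining integral tends to zero because of the factor $1/s_b(\alpha)$. Rational $b^2$ follows by continuity.
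\end{proof}

Let $\theta_0,\theta_t,\theta_*$ be real and put $\eta=\ep/8$. Take
$$\im\nu=-\eta,\qquad\im\tau=-\eta,\qquad\im x=-\tfrac52\eta,\qquad\alpha=p-\theta_t,\qquad\gamma=q-x-\omega .$$
This line for $x$ is admissible in \eqref{Gpm} at both $\nu$ and $\nu+\tau$. The line for $\tau$ separates the poles as in Lemma \ref{saal}. From \eqref{A4},
$$|k(\tau)K_+(\alpha+\tau,\gamma+\tau)|\le Ce^{-\pi\eta|\tau|+\frac32\pi\eta|x|},$$
and the decay improves when the right end of the line is tilted downwards. So the lemma holds on this line. By \eqref{xbounds} we may insert it in \eqref{Gpm} and use Fubini's theorem. The result is
\begin{equation}\label{conv}
\cG_-(\nu;y)=\int_{\R-2i\eta}k(\mu-\nu)\,\cG_+(\mu;y)\,d\mu .
\end{equation}
For $|\im\tau|\le\ep$, formula \eqref{A4} gives, with a constant $k_0\ne0$,
\begin{equation}\label{kas}
k(\tau)\sim k_0e^{\pi Q\tau}\quad(\re\tau\to-\infty),\qquad k(\tau)=O(e^{O(\ep)|\tau|})\quad(\re\tau\to+\infty).
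\end{equation}
Suppose that $\re y\ge2$. By \eqref{U} and \eqref{kas}, the integral \eqref{conv} converges absolutely and locally uniformly when $|\im\nu|<2\eta$ and $(\theta_0,\theta_t,\theta_*)$ lies in the tube $\mathcal T\subset\mathbb C^3$ where all imaginary parts have modulus less than $\ep/3$. Hence \eqref{conv} holds on this domain. For real $\nu$, the same bounds let us move the contour to the indented real line. In view of \eqref{ident}, this is \eqref{stokes}. \qed

\subsection{A lower bound}
In this subsection $\theta_0=\theta_t=\theta\in\R$, $\theta_*=0$ and $u>0$. We write $G(Y)=G(-u,0;Y)$. Then $G(Y)=\lim M^{-2u^2}Z(Y)$, where $Z$ is given by \eqref{Z} with $p=-u$. Define
$$A(m)=\int_\R\Big(1-\sqrt{1-\tfrac m{1+s^2}}\Big)ds,\qquad0\le m\le1 .$$
Its derivative is the complete elliptic integral $\mathsf K(m)$. Thus $A=2(\mathsf E-(1-m)\mathsf K)$ increases from $0$ to $2$. The expansions of $\mathsf K$ at $0$ and $1$ give, as $m\to0$,
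\begin{equation}\label{Aas}
A(m)=\frac{\pi m}2\Big(1+\frac m8+O(m^2)\Big),\qquad A(1-m)=2-\frac m2\Big(\log\frac{16}m+1\Big)+o(m).
\end{equation}
Legendre's relation takes the form
\begin{equation}\label{leg}
\frac d{dm}\frac{A(1-m)}{A(m)}=-\frac\pi{A(m)^2}.
\end{equation}

\begin{proposition}\label{lower}
We have $G(Y)>0$ for all $Y>0$. Fix $m_0<1$. If $8\pi u/Y=A(m)$ with $m\le m_0$, then
$$\log G(Y)\ge\frac{mY^2}{32}-2u^2\log u+3u^2-C,$$
where $C$ depends on $m_0$ but not on $u$ or $Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: normalization at infinity.} In this step constants may depend on $u$. Put
$$w=r^2,\qquad S=[(\Pi-1)^2]=\frac{2w}{1-w},\qquad\lambda=\frac1{M(1-w)}\le\frac1Y+\frac1M .$$
Take $X=1+\eta(\Pi-1)$ with $\eta=-d/(2h)=O(1/M)$. Then $X=1+O(\lambda)$ is positive for large $Y$ and $M$. We have $[X]=1$, $[X\Pi]=1+\eta S$ and
$$\frac1{[1/X]}\ge1-\eta^2S(1+C\lambda),\qquad[X\,r\partial_r\Pi]=O(\lambda S),\qquad[X'^2/X]=O(\lambda^2S).$$
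Also $\eta S=O(\lambda)$ and $d^2/(4h)=u^2+O(1/M)$. Therefore \eqref{QEI} gives
$$w\partial_w\log\|\xi\|^2=ME-d\ge S(u^2-C\lambda).$$
Integrating from $w=0$, where $\|\xi\|=1$, we get $\log\|\xi\|^2\ge-2u^2\log(1-w)-C\lambda$. In the limit $M\to\infty$ this becomes
\begin{equation}\label{norm}
\log G(Y)\ge uY-2u^2\log Y-C/Y\qquad\text{for large }Y .
\end{equation}
Since $\|\xi\|^2$ is nonincreasing in $Y$, so is $e^{-uY}G(Y)$. Hence $G>0$ everywhere.

\emph{Step 2: a differential inequality.} Let $\chi$ be smooth, even and positive on $\R$, with $\chi-1$ of compact support. Put $X(\vartheta)=\chi(s)$ with $s=2M\vartheta/Y$. Divide \eqref{QEI} by $M$ and let $M\to\infty$. Locally uniform convergence gives $-E\to\partial_Y\log G$. Using $[\Pi]=1$, and $\Pi\sim4M/(Y(1+s^2))$ for bounded $s$, we find
\begin{equation}\label{line}
\frac{\partial_Y\log G}\pi\int\frac{\chi\,ds}{1+s^2}\le u+\frac Y{16\pi}\int\frac{(\chi-1)^2}\chi\,ds+\frac CY\int\Big(|\chi-1|+\frac{\chi'^2}\chi\Big)ds .
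\end{equation}
Here $C$ depends only on $c$ and $\theta$. By truncation, \eqref{line} extends to $\chi=(1-m/(1+s^2))^{-1/2}$. This function satisfies
$$\frac{m\chi}{1+s^2}=\frac{(\chi-1)^2}\chi+2\Big(1-\frac1\chi\Big).$$
If $A(m)=8\pi u/Y$, the first two terms on the right of \eqref{line} therefore add up to $\frac{mY}{16\pi}\int\chi\,ds/(1+s^2)$. For $m\le m_0$ the last integral in \eqref{line} is $O(m)$, and $m\le16u/Y$. Since $\chi\ge1$, we conclude that
\begin{equation}\label{ode}
\partial_Y\log G\le\frac{mY}{16}+\frac{Cu}{Y^2}.
\end{equation}

\emph{Step 3: integration.} Keep $u$ fixed, let $Y'>Y$, and define $m'$ by $A(m')=8\pi u/Y'$. Integration by parts and \eqref{leg} show that the integral of the first term of \eqref{ode} from $Y$ to $Y'$ is
$$\frac{m'Y'^2-mY^2}{32}+2\pi^2u^2\int_{m'}^m\frac{dv}{A(v)^2}\ \le\ \frac{m'Y'^2-mY^2}{32}+\frac{uY'}4A(1-m').$$
By \eqref{Aas}, as $Y'\to\infty$,
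$$\frac{m'Y'^2}{32}=\frac{uY'}2-u^2+o(1),\qquad\frac{uY'}4A(1-m')=\frac{uY'}2-2u^2\Big(\log\frac{Y'}u+1\Big)+o(1).$$
The second term of \eqref{ode} contributes at most $Cu/Y\le C$. Subtract these contributions from \eqref{norm} at $Y'$, and let $Y'\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
The bound for $|\varphi|<\pi/2$ is \eqref{U} at fixed $\mu$. Since $G$ is real for $y>0$, the function $h_n$ is even. By \eqref{DG} and \eqref{ident}, it remains to study
$$H(\psi)=\limsup_{r\to\infty}r^{-2}\log|\cG_-(\nu;re^{i\psi})|,\qquad|\psi|<\tfrac\pi2 .$$
This equals $b^2h_n(\pi+\psi)$, after changing the signs of $\nu$ and $\theta_*$ when $n$ is odd.

\subsubsection{The upper bound}
Inserting \eqref{U} and \eqref{kas} in \eqref{conv} gives
\begin{equation}\label{final}
|\cG_-(\nu;y)|\le C_\delta\,e^{(\re y)^2/32+\delta|y|^2},\qquad\re y\ge2,
\end{equation}
locally uniformly on $\mathcal T$. Thus $H(\psi)\le\cos^2\psi/32$, which completes the proof of (a).

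\subsubsection{The case $\theta_0=\theta_t$, $\theta_*=0$}
Let $y=Y>0$ and $\mu=-u$. By \eqref{A3}, as $u\to\infty$,
$$e^{i\pi\kappa(\mu)/2}W(\mu)=e^{-i\pi u^2}g_b(-u\pm\theta)^2=\exp\big(2u^2\log u-3u^2+O(\log u)\big).$$
The argument of this expression converges, because the four factors $g_b$ contribute the phase $\pi u^2+{\rm const}+o(1)$. By \eqref{kas}, the argument of $k(\mu-\nu)$ also converges, and $G>0$. Hence there is $u_0>|\nu|+1$, independent of $Y$, such that for $u\ge u_0$ the argument of the integrand in \eqref{stokes} stays within $\pi/3$ of a constant. This part of the integral therefore has modulus at least half the integral of the modulus.

Fix $0<m_1<m_0<1$ and retain only the interval $A(m_1)\le8\pi u/Y\le A(m_0)$. By Proposition \ref{lower}, the terms $2u^2\log u-3u^2$ cancel, and the integrand has modulus at least $e^{m_1Y^2/32-CY}$ there. By \eqref{U}, the part of the contour with $\re\mu\ge-u_0$ contributes $O(e^{\delta Y^2})$ for every $\delta>0$. Letting $m_1\to1$ and using \eqref{final}, we obtain
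\begin{equation}\label{diag}
\lim_{Y\to\infty}Y^{-2}\log|\cG_-(\nu;Y)|=\frac1{32}.
\end{equation}

\subsubsection{Almost all parameters}
We use Lelong's argument on the dependence of growth on parameters \cite{LG}. The functions $v_j=j^{-2}\log|\cG_-(\nu;j)|$, $j\ge2$, are plurisubharmonic on the connected tube $\mathcal T$. By \eqref{final} they are locally uniformly bounded above, and $v=\limsup v_j\le1/32$. The upper semicontinuous regularization $v^*$ is plurisubharmonic and at most $1/32$. By \eqref{diag} it attains this value, so $v^*\equiv1/32$ by the maximum principle. The set $\{v<v^*\}$ is pluripolar \cite{BT}, and a pluripolar set meets $\R^3$ in a set of Lebesgue measure zero. Thus $H(0)=1/32$ for almost all real triples.

\subsubsection{The remaining rays}
Suppose that $H(0)=1/32$. By Proposition \ref{limit}, $\cG_-=O(e^{C|y|^2})$ in the whole sector. Its indicator is therefore trigonometrically convex \cite[Lecture 8]{Levin}. For $\psi,\eta>0$ with $\psi+\eta<\pi/2$, this means
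$$H(0)\sin2(\psi+\eta)\le H(\psi)\sin2\eta+H(-\eta)\sin2\psi .$$
Since $H(-\eta)\le1/32$, we get
$$H(\psi)\ge\frac{\sin2(\psi+\eta)-\sin2\psi}{32\sin2\eta}\longrightarrow\frac{\cos2\psi}{32}\qquad(\eta\to0).$$
Negative $\psi$ is treated in the same way. This proves (b). \qed

\section{The BPZ limit}\label{s5}
This section is a formal consistency check and is not used in the proofs. Moving the contour in \eqref{stokes} upwards across the poles $\mu=\nu$ and $\mu=\nu+ib$ gives
$$\cD_2(\nu;t)=\cD_3(\nu;t)+\frac{(e^{i\pi}b)^{2ib(2\nu+ib)}}{2i\sin\pi b^2}\,\frac{W(\nu+ib)}{W(\nu)}\,\cD_3(\nu+ib;t)+\cdots .$$
At $\theta_t=\omega+ib/2$ and $\nu=-\theta_*/2-ib/2$, formula \eqref{A2} reduces the second coefficient to
$$\frac{2\pi i\,e^{2\pi b\theta_*}}{\Gamma(\frac12+ib(\theta_*+\theta_0))\,\Gamma(\frac12+ib(\theta_*-\theta_0))}.$$
This is the off-diagonal entry of the inverse Stokes matrix $S_2^{-1}$ of the confluent BPZ equation \cite[Section 2.2]{LR}. The omitted integral, which is the source of the Gaussian growth, carries the factor $1/W(\nu)$. This factor vanishes at the BPZ values, which explains why the Whittaker functions give no sign of Theorem \ref{th2}.

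\section{Conclusions and perspectives}\label{s6}
For almost all real momenta, the blocks $\cD_n$ are not asymptotic to the formal irregular block on all of $\Omega_n$. Their type on the boundary of $\Omega_n$ is $1/(32b^2)$, independently of the momenta.

Two questions are not settled here. First, we neither prove nor disprove \eqref{conj} for $|\varphi|\le3\pi/4$. We expect it to hold for $|\varphi|<3\pi/4$, so that the opening $3\pi/2$ is sharp, but Theorem \ref{th2} excludes Gaussian growth only for $|\varphi|<\pi/2$. Second, we expect the exceptional set of real parameters in Theorem \ref{th2}(b) to be empty, but have shown only that it has measure zero.

\appendix
\section{Two special functions}
As in \cite{LR}, $g_b(z)=\Gamma_b(Q/2-iz)$, where $\Gamma_b$ is the double gamma function, and $s_b(z)=g_b(z)/g_b(-z)$. The following facts are standard \cite{R1,R2}. The function $g_b$ has no zeros, its poles lie at $-\omega-ijb-il/b$ with integers $j,l\ge0$, and $\overline{g_b(z)}=g_b(-\bar z)$. We have
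\begin{equation}\label{A2}
\frac{g_b(z+\frac{ib}2)}{g_b(z-\frac{ib}2)}=\frac{\sqrt{2\pi}\,b^{-ibz}}{\Gamma(\frac12-ibz)},\qquad\frac{s_b(z+\frac{ib}2)}{s_b(z-\frac{ib}2)}=2\cosh\pi bz,\qquad\operatorname*{Res}_{z=-\omega}s_b(z)=\frac i{2\pi},
\end{equation}
and both functions are invariant under $b\to1/b$. Put $\delta_b=(b^2+b^{-2})/12$. As $\re z\to\pm\infty$ in a horizontal strip, for every $K$,
\begin{align}
\log g_b(z)&=\tfrac12(z^2+\delta_b)\log(-iz)-\tfrac34z^2+\sum_{j=0}^K\gamma_jz^{-j}+O(z^{-K-1}),\label{A3}\\
s_b(z)&=e^{\mp i\pi(z^2+\delta_b)/2}\big(1+O(e^{-b|\re z|})\big).\label{A4}
\end{align}
The constants $\gamma_j$ depend only on $b$, and \eqref{A3} may be differentiated. By \eqref{A4}, $|s_b(z)|\asymp e^{\pi\im z\,|\re z|}$ in horizontal strips, away from the zeros and poles.

\end{document}
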